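\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main~Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\image}{\mathbin{\hbox{\tt\char'42}}}
\newcommand{\ltkappa}{{<}\kappa}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZFC}{{\rm ZFC}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}

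\begin{document}
\title{Indestructible remarkability and strong compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apter and Hamkins conjectured that indestructibility by all $\ltkappa$-directed closed forcing has the strength of a supercompact cardinal, even when the property being preserved is far weaker than supercompactness. We show that if $\kappa$ is measurable, $2^\kappa=\kappa^+$, and $\kappa$ is remarkable after every $\ltkappa$-directed closed $\kappa^+$-cc forcing, then $\kappa$ is strongly compact. It follows that the consistency strength of a single Laver indestructible strong cardinal lies between a strongly compact cardinal and a supercompact cardinal. The main tool is a forcing that extracts actual objects from the virtual embeddings of a remarkable cardinal. We also use it to answer the directed closed form of a question of Cheng and Gitman.
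\end{abstract}
\maketitle

\section{Introduction}
Laver proved that a supercompact cardinal $\kappa$ can be made indestructible by all $\ltkappa$-directed closed forcing~\cite{laver}. Smaller large cardinals have preparations of their own, but each covers a restricted class of posets. Gitik and Shelah handled $\leq\kappa$-closed forcing, and more, for strong cardinals~\cite{gs}. Hamkins and Johnstone handled $\ltkappa$-closed $\kappa^+$-preserving forcing for strongly unfoldable cardinals~\cite{hj}. For remarkable cardinals, Cheng and Gitman handled $\ltkappa$-closed $\leq\kappa$-distributive forcing, possibly preceded by $\Add(\kappa,\theta)$~\cite{cg}. The known constructions of a fully indestructible strong cardinal (see~\cite{apter}), or even of a fully indestructible weakly compact cardinal, all begin with a supercompact cardinal.

Apter and Hamkins conjectured that an indestructible weakly compact cardinal is in fact equiconsistent with a supercompact cardinal~\cite{ah}. Extending a theorem of Hamkins on measurable cardinals, they showed that if the indestructibility is produced by forcing with a closure point below $\kappa$, then $\kappa$ was supercompact in the ground model. That argument needs the ground model to be given, and so it does not bound the consistency strength. Lower bounds have come from inner model theory. For example, Jensen, Schimmerling, Schindler, and Steel obtained an inner model with proper classes of strong and of Woodin cardinals~\cite{jsss}. Such bounds remain below a superstrong cardinal. In another direction, Fuchs derived generic supercompactness embeddings from indestructible weak compactness~\cite{fuchs}. These live in extensions that collapse cardinals.

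In this article, we obtain full strong compactness from indestructibility, in $V$ itself and with no assumption about how $V$ arose.

\begin{main}
Suppose that $\kappa$ is measurable and $2^\kappa=\kappa^+$. If $\kappa$ is remarkable in every forcing extension by a $\ltkappa$-directed closed $\kappa^+$-cc poset, then $\kappa$ is strongly compact.
\end{main}

\noindent The measurability of $\kappa$ is not assumed to be indestructible. Strong cardinals are both measurable and remarkable, and $2^\kappa=\kappa^+$ can be arranged by forcing with $\Add(\kappa^+,1)$. Writing ``indestructibly strong'' for ``strong after every $\ltkappa$-directed closed forcing'', we therefore have over $\ZFC$
\[
{\rm Con}(\text{supercompact})\Rightarrow{\rm Con}(\text{indestructibly strong})\Rightarrow{\rm Con}(\text{strongly compact}).
\]
This does not settle the Apter--Hamkins conjecture, since our hypothesis is stronger than indestructible weak compactness and our conclusion is weaker than supercompactness. It does reduce the strong cardinal case of the conjecture to the classical problem of whether strongly compact and supercompact cardinals are equiconsistent.

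Cheng and Gitman asked whether a remarkable $\kappa$ can be made indestructible by all $\ltkappa$-closed $\kappa^+$-preserving forcing~\cite[Question~6.2]{cg}. As posed, this fails for a classical reason. Remarkable cardinals are ineffable, and the $\ltkappa$-closed $\kappa^+$-cc poset adding a slim Kurepa tree destroys ineffability (see~\cite[Section~6]{cummings}). That poset is not directed closed, so the substance of the question concerns directed closed forcing. We show that a remarkable cardinal does not suffice there either. Indestructibility of remarkability by $\ltkappa$-directed closed $\kappa^+$-cc forcing refutes $\square(\lambda)$ for every regular $\lambda\geq\kappa$, and a preparation with a closure point can achieve it exactly when $\kappa$ is supercompact.

Remarkable cardinals are due to Schindler~\cite{schindler1}, who showed that they relativize to $L$ and that every strong cardinal is remarkable. We use the following formulation from~\cite{schindler2,cg}.

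\begin{definition}
A cardinal $\kappa$ is \emph{remarkable} if for each regular $\theta>\kappa$, the poset $\Coll(\omega,\ltkappa)$ forces that there are a $V$-regular $\overline\theta<\kappa$ and an elementary $j:H^V_{\overline\theta}\to H^V_\theta$ sending its critical point to $\kappa$.
\end{definition}

The proof of the main theorem has three parts. First, to each compactness problem $\cS$ we attach a $\ltkappa$-directed closed $\kappa^+$-cc poset $\q(\cS)$, which adds a solution of $\cS$ provided that $\kappa$ stays remarkable. Second, one particular poset $\p$ of this form, of size $2^\kappa$, produces actual embeddings resembling superstrongness embeddings. Third, those embeddings allow us to replace $\q(\cS)$ by $\p$, however large $\cS$ is, once all smaller problems are known to have solutions. A measure on $\kappa$ then eliminates $\p$, and the theorem follows by induction on the size of $\cS$.

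Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:forcing} introduces the posets $\q(\cS)$. The main theorem is proved in Section~\ref{sec:main}. The applications are in Section~\ref{sec:app}, and Section~\ref{sec:questions} contains some open questions.

\section{Preliminaries}\label{sec:prelim}
Without a superscript, $H_\theta$ and $V_\theta$ are computed in $V$. We take $\ZFC^-$ to include collection and the well-ordering principle. Throughout, $\kappa$ is inaccessible.

Suppose that $V[G]$ is an extension by $\ltkappa$-closed forcing, so that $V$ and $V[G]$ have the same $V_\kappa$. A \emph{virtual embedding for $V[G]$} is an elementary map
\[
j:H_{\overline\theta}\to H_\theta^{V[G]},
\]
existing in some forcing extension of $V[G]$, such that $\overline\theta<\kappa<\theta$ are regular in $V[G]$ and $j$ sends its critical point to $\kappa$. We always write $\alpha$ for this critical point, and $\overline x$ for $j^{-1}(x)$ when $x\in\ran(j)$.

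\begin{proposition}[{\cite{schindler2}; see \cite[Proposition 2.4]{cg}}]\label{prop:range}
If $\kappa$ is remarkable in $V[G]$, then every element of $V[G]$ is in the range of some virtual embedding for $V[G]$.
\end{proposition}

We will use the following observations about a virtual embedding $j$ without further comment. The cardinal $\alpha$ is inaccessible and belongs to every club subset of $\kappa$ in $\ran(j)$. The map $j$ fixes $V_\alpha$ pointwise, and $j(x)=j\image x$ when $|x|<\alpha$. Although $j$ need not be in $V$, its domain is in $V$ and contains all subsets in $V$ of each of its elements. Finally, suppose that $M=H_\chi\in\ran(j)$, where $\chi>\kappa$ is regular in $V$. Then $\overline M$ is transitive and $j\restrict\overline M:\overline M\to M$ is elementary. Since $M$ is closed under $\ltkappa$-sequences in $V[G]$, the model $\overline M$ is closed under ${<}\alpha$-sequences in $H_{\overline\theta}$, and hence in $V$.

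It is convenient to phrase compactness in terms of constraints.

\begin{definition}
A \emph{$\kappa$-system} $\cS=\la I,\cT\ra$ consists of a set $I$ of \emph{variables} and a set $\cT$ of \emph{constraints}, which we regard as disjoint from $I$. A constraint $T$ is given by a set $d_T\subseteq I$ of size less than $\kappa$ and a set $R_T$ of functions from $d_T$ to $V_\kappa$.

A \emph{solution} of $\cT'\subseteq\cT$ is a function $f:I\to V_\kappa$ with $f\restrict d_T\in R_T$ for all $T\in\cT'$, and a solution of $\cS$ is a solution of $\cT$. The system is \emph{consistent} if every set of fewer than $\kappa$ constraints has a solution. It is \emph{binary} if all functions in all the $R_T$ take values in $2$.
\end{definition}

\noindent We always take solutions of binary systems to be $2$-valued. Binary systems are just theories in infinitary propositional logic, and the next proposition is classical. See~\cite{hayut} for local versions.

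\begin{proposition}\label{prop:compact}
If every consistent binary $\kappa$-system has a solution, then $\kappa$ is strongly compact.
\end{proposition}
\begin{proof}
Let $F$ be a $\kappa$-complete filter on a set $X$, and let $I=P(X)$. For $y\in X$, define $f_y:I\to2$ by $f_y(A)=1$ if and only if $y\in A$. For each $d\subseteq I$ of size less than $\kappa$, introduce a constraint $T$ with $d_T=d$ and
\[
R_T=\{f_y\restrict d\mid y\in X\text{ and }y\in A\text{ for all }A\in F\cap d\}.
\]
This system is consistent because $F$ is $\kappa$-complete. If $f$ is a solution, then $U=\{A\mid f(A)=1\}$ contains $F$ and agrees with some principal ultrafilter on any given family of fewer than $\kappa$ sets. So $U$ is a $\kappa$-complete ultrafilter extending $F$.
\end{proof}

\begin{definition}
Let $\cS$ be a $\kappa$-system and $\p$ a poset. A \emph{$\p$-solution} of $\cS$ is a family $\la A_T,v_T\mid T\in\cT\ra$ such that
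\begin{enumerate}
\item $A_T$ is a maximal antichain of $\p$ and $v_T:A_T\to R_T$,
\item if $p\in A_T$ and $p'\in A_{T'}$ are compatible, then $v_T(p)\cup v_{T'}(p')$ is a function.
\end{enumerate}
\end{definition}

\noindent If $\p$ forces that $\dot f$ is a solution of $\cS$, then we obtain a $\p$-solution by taking maximal antichains of conditions deciding $\dot f\restrict d_T$. The next lemma says how to get back to an actual solution.

\begin{lemma}\label{le:transfer}
Suppose that $i:M\to N$ is an elementary embedding in $V$, with critical point $\gamma$, between transitive set or class models of $\ZFC^-$. Suppose that in $M$, $\gamma$ is inaccessible and $\la A_T,v_T\mid T\in\cT\ra$ is a $\p$-solution of a binary $\gamma$-system $\cS$. If there are conditions $p_T\in i(A_T)$, for $T\in\cT$, which are pairwise compatible in $i(\p)$, then $\cS$ has a solution in $V$.
\end{lemma}
\begin{proof}
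Since $\cS$ is binary, each $R_T$ has size less than $\gamma$ in $M$, and so $i(R_T)=i\image R_T$. Thus $i(v_T)(p_T)=i(f_T)$ for some $f_T\in R_T$. Clause (2), transferred to $N$, shows that $i(f_T)\cup i(f_{T'})$ is a function for all $T,T'\in\cT$. By elementarity, so is $f_T\cup f_{T'}$. Any extension of $\bigcup_Tf_T$ to a function from $I$ to $2$ is a solution.
\end{proof}

\section{A forcing for systems of constraints}\label{sec:forcing}
Fix a $\kappa$-system $\cS=\la I,\cT\ra$. The poset $\q(\cS)$ labels the nodes of the tree $2^{\ltkappa}$ and attaches a branch to each variable. Every level of the tree then assigns values to the variables, and each constraint is to be satisfied on a club of levels. It will matter later that the definition and the first two lemmas do not require $\cS$ to be consistent.

\begin{definition}
A condition of $\q(\cS)$ is a tuple $p=\la\delta^p,z^p,c^p,C^p\ra$ such that
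\begin{enumerate}
\item $\delta^p<\kappa$ and $z^p:2^{\leq\delta^p}\to V_\kappa$,
\item $c^p$ is an injection from a subset of $I$ of size less than $\kappa$ into the set $2^{\delta^p}$ of binary sequences of length $\delta^p$,
\item $C^p$ is a function on a subset of $\cT$ of size less than $\kappa$, and each $C^p(T)$ is a closed subset of $\delta^p+1$,
\item if $T\in\dom(C^p)$, then $d_T\subseteq\dom(c^p)$, and for every $\beta\in C^p(T)$,
\[
\la z^p(c^p(a)\restrict\beta)\mid a\in d_T\ra\in R_T.
\]
\end{enumerate}
The \emph{support} of $p$ is $\supp(p)=\dom(c^p)\cup\dom(C^p)$. We put $q\leq p$ if $\delta^q\geq\delta^p$, $z^q\supseteq z^p$, $\supp(q)\supseteq\supp(p)$, and
\[
c^q(a)\restrict\delta^p=c^p(a)\quad\text{and}\quad C^q(T)\cap(\delta^p+1)=C^p(T)
\]
for all variables $a$ and constraints $T$ in $\supp(p)$.
\end{definition}

\noindent We do not require that $\delta^p\in C^p(T)$. So a constraint places no demand on a new level, unless that level is a limit of levels where the constraint was imposed.

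\begin{lemma}\label{le:bound}
Let $D\subseteq\q(\cS)$ be a nonempty directed set of size less than $\kappa$, and let $s=\bigcup_{p\in D}\supp(p)$. If $s\cap\cT$ has a solution, then $D$ has a lower bound with support $s$.
\end{lemma}
\begin{proof}
Let $\delta=\sup_{p\in D}\delta^p$. Let $z$, $c(a)$, and $C(T)$ be the unions of the corresponding components of the members of $D$, for $a\in s\cap I$ and $T\in s\cap\cT$. By directedness, each $c(a)$ is a sequence of length $\delta$, and $c$ is injective.

If $\delta=\delta^p$ for some $p\in D$, then every member of $D$ has an extension in $D$ of height $\delta$, and $\la\delta,z,c,C\ra$ is the required lower bound.

Otherwise, $\delta$ is a limit ordinal and $\dom(z)=2^{<\delta}$. Let $f$ be a solution of $s\cap\cT$. Since $c$ is injective, we can extend $z$ to level $\delta$ so that $z(c(a))=f(a)$ for all $a\in s\cap I$. Add $\delta$ to every $C(T)$. The resulting sets are closed, and clause (4) holds at $\delta$ by the choice of $f$.
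\end{proof}

Let us call $b\subseteq I\cup\cT$ \emph{complete} if $d_T\subseteq b$ for every constraint $T\in b$. Supports are complete, and so are unions and intersections of complete sets. If $b$ is complete, let $p\restrict b$ be the result of restricting $c^p$ and $C^p$ to $b$, while keeping $\delta^p$ and $z^p$. This is a condition, $p\leq p\restrict b$, and the map $p\mapsto p\restrict b$ preserves order.

\begin{lemma}\label{le:amalg}
Suppose that $b$ is complete, $q\leq p\restrict b$, and $\supp(q)\subseteq b$. Then $p$ and $q$ have a common extension with support $\supp(p)\cup\supp(q)$.
\end{lemma}
\begin{proof}
Let $\delta^r=\delta^q+1$ and let $z^r$ be any extension of $z^q$ to $2^{\leq\delta^r}$. For $a\in\dom(c^q)$, let $c^r(a)$ be $c^q(a)$ followed by $0$. For $a\in\dom(c^p)\setminus b$, let $c^r(a)$ be any extension of $c^p(a)$ of length $\delta^r$ that ends in $1$. Then $c^r$ is injective. Let $C^r$ agree with $C^q$ on $\dom(C^q)$ and with $C^p$ on $\dom(C^p)\setminus b$. Every instance of clause (4) for $r$ is an instance for $p$ or for $q$. So $r$ is a condition below both.
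\end{proof}

\begin{proposition}\label{prop:forcing}
If $\cS$ is consistent, then $\q(\cS)$ is $\ltkappa$-directed closed and has the $\kappa^+$-cc. A generic filter yields a function $z:2^{\ltkappa}\to V_\kappa$, a function $c:I\to2^\kappa$, and a family $C=\la C(T)\mid T\in\cT\ra$ of club subsets of $\kappa$, such that
\[
\la z(c(a)\restrict\beta)\mid a\in d_T\ra\in R_T\quad\text{for all }T\in\cT\text{ and }\beta\in C(T).
\]
\end{proposition}
\begin{proof}
Directed closure follows from Lemma~\ref{le:bound}. Among any $\kappa^+$ conditions, there are $\kappa^+$ whose supports form a $\Delta$-system, with root $s$ say. Only $\kappa$ conditions have support $s$. So two members $p,q$ of the $\Delta$-system satisfy $p\restrict s=q\restrict s$, and they are compatible by Lemma~\ref{le:amalg} with $b=\supp(q)$.

We obtain $z$, $c$, and $C$ by taking unions along the generic filter. It remains to check density. Fix a condition $p$, a variable $a$, a constraint $T$, and $\beta<\kappa$. For a large enough $\delta<\kappa$ above $\beta$ and $\delta^p$, there is an injection $c'$ from $\dom(c^p)\cup d_T\cup\{a\}$ into $2^\delta$ whose values extend those of $c^p$. Choose $g\in R_T$, and extend $z^p$ to $z':2^{\leq\delta}\to V_\kappa$ with $z'(c'(x))=g(x)$ for $x\in d_T$. Add $\delta$ to $C^p(T)$, taken to be empty if undefined, and leave the other closed sets unchanged. This gives an extension of $p$ that has $a$ and $T$ in its support and puts a point above $\beta$ into $C(T)$.
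\end{proof}

\section{From indestructibility to strong compactness}\label{sec:main}
Let us say that $\kappa$ is \emph{cc-indestructibly remarkable} if it is remarkable in every extension by a $\ltkappa$-directed closed $\kappa^+$-cc poset, including the trivial one.

\subsection{Solutions in the forcing extension}
The point of $\q(\cS)$ is that a virtual embedding reads off a solution at the level of its critical point, and that this solution belongs to $V$.

\begin{lemma}\label{le:key}
Let $\cS$ be a consistent $\kappa$-system and let $G\subseteq\q(\cS)$ be $V$-generic. Suppose that $j$ is a virtual embedding for $V[G]$ with $\cS,c,C\in\ran(j)$. Then there is a function $f:\overline I\to V_\kappa$ in $V$ such that
\[
(f\circ j^{-1})\restrict d_T\in R_T\quad\text{for every }T\in\cT\cap\ran(j).
\]
\end{lemma}
\begin{proof}
By elementarity, $\overline c:\overline I\to2^\alpha$. Define $f(a)=z(\overline c(a))$. The forcing is $\ltkappa$-closed, so both $\overline c$ and $z\restrict2^\alpha$ are in $V$, and therefore so is $f$. For $a\in\overline I$, we have
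\[
c(j(a))\restrict\alpha=j(\overline c(a))\restrict\alpha=\overline c(a).
\]
Now fix $T\in\cT\cap\ran(j)$. Since $|d_{\overline T}|<\alpha$, we have $d_T=j\image d_{\overline T}$. Hence
\[
(f\circ j^{-1})\restrict d_T=\la z(c(x)\restrict\alpha)\mid x\in d_T\ra.
\]
The club $C(T)$ is in $\ran(j)$, so it contains $\alpha$. Thus the right side belongs to $R_T$.
\end{proof}

\begin{theorem}\label{th:generic}
If $\kappa$ is cc-indestructibly remarkable, then every consistent binary $\kappa$-system $\cS$ has a $\q(\cS)$-solution.
\end{theorem}
\begin{proof}
Let $G\subseteq\q(\cS)$ be any $V$-generic filter. By Propositions~\ref{prop:forcing} and~\ref{prop:range}, there are $j$ and $f$ as in Lemma~\ref{le:key}. Changing $f$ at variables that occur in no constraint of $\overline{\cS}$, we may assume that $f:\overline I\to2$. So $f\in H_{\overline\theta}$. For each $\overline T\in\overline{\cT}$, with $T=j(\overline T)$, we have
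\[
j(f\restrict d_{\overline T})=(f\circ j^{-1})\restrict d_T\in R_T,
\]
and so $f\restrict d_{\overline T}\in R_{\overline T}$. Thus $H_{\overline\theta}$ satisfies that $f$ is a solution of $\overline{\cS}$, and $j(f)\in V[G]$ is a solution of $\cS$. Since $G$ was arbitrary, $\q(\cS)$ forces that $\cS$ has a solution.
\end{proof}

\subsection{Turning virtual embeddings into actual ones}
Next we apply Lemma~\ref{le:key} to a system that is not binary. Let $\chi>\kappa$ be regular, let $e\in H_\chi$, and consider the structure
\[
\cH=\la H_\chi,\in,\kappa,e\ra
\]
with two constants. Let $\cK$ be the set of all structures $\cZ=\la Z,\in,\beta,e'\ra\in V_\kappa$, with $Z$ transitive, for which there is an elementary $\rho:\cZ\to\cH$ that is the identity on $\beta$.

The variables of the system $\cS_\cH$ are the elements of $H_\chi$ and one further variable $*$. It has the following constraints on an assignment $g$.
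\begin{enumerate}
\item Whenever $\cH\models\varphi(a_1,\ldots,a_n)$, there is a constraint on $\{*,a_1,\ldots,a_n\}$ saying that $g(*)\in\cK$, that each $g(a_k)$ is in the universe of $g(*)$, and that $g(*)\models\varphi(g(a_1),\ldots,g(a_n))$.
\item For each $\xi<\kappa$, there is a constraint on $\{\xi\}$ saying that $g(\xi)=\xi$.
\end{enumerate}
This system is consistent. Given fewer than $\kappa$ constraints, choose $X\prec\cH$ of size less than $\kappa$, with $X\cap\kappa\in\kappa$, containing all their variables other than $*$. Assign to $*$ the transitive collapse of $X$, and to each $a\in X$ its image under the collapsing map.

\begin{theorem}\label{th:actual}
Suppose that $\kappa$ is cc-indestructibly remarkable, $G\subseteq\q(\cS_\cH)$ is $V$-generic, and $x\in V[G]$. Then there are a virtual embedding $j$ for $V[G]$ with $x,\cH\in\ran(j)$, and an elementary embedding
\[
\sigma:\overline{\cH}=\la\overline H,\in,\alpha,\overline e\ra\to\cH
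\]
which belongs to $V$ and has critical point $\alpha$.
\end{theorem}
\begin{proof}
Choose $j$ whose range contains $x$, $\cH$, $\cS_\cH$, $c$, $C$, and the maps indexing the constraints in (1) and (2). Let $f\in V$ be given by Lemma~\ref{le:key}, and let $\cZ=f(\overline*)$.

Suppose that $\overline{\cH}\models\varphi(a_1,\ldots,a_n)$. Then $\cH\models\varphi(j(a_1),\ldots,j(a_n))$, and the corresponding constraint is in $\ran(j)$. So $\cZ\in\cK$ and $\cZ\models\varphi(f(a_1),\ldots,f(a_n))$. This shows that $f\restrict\overline H$ embeds $\overline{\cH}$ elementarily into $\cZ=\la Z,\in,\beta,e'\ra$. By the constraints in (2), $f(\xi)=\xi$ for $\xi<\alpha$, and so $\alpha\leq f(\alpha)=\beta$. Choose $\rho\in V$ witnessing that $\cZ\in\cK$, and let $\sigma=\rho\circ(f\restrict\overline H)$. Then $\sigma$ is elementary, is the identity on $\alpha$, and sends $\alpha$ to $\kappa$.
\end{proof}

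For the rest of this section, let
\[
\p=\q(\cS_\cH),\quad\text{where }\cH=\la H_{\kappa^+},\in,\kappa,\emptyset\ra.
\]
This poset has size $2^\kappa$ and the $\kappa^+$-cc, so it has at most $2^\kappa$ maximal antichains. Although $\p$ is defined from $H_{\kappa^+}$ alone, an extender allows it to act on much larger structures.

\begin{lemma}\label{le:extender}
Suppose that $\kappa$ is cc-indestructibly remarkable, $G\subseteq\p$ is $V$-generic, and $M=H_\chi$ for a regular $\chi>2^\kappa$. Then there are a virtual embedding $j$ for $V[G]$ with $M\in\ran(j)$, and an elementary embedding $i:\overline M\to N$ in $V$, such that $N$ is transitive, $i$ has critical point $\alpha$, $i(\alpha)=\kappa$, and $V_\kappa\subseteq N$.
\end{lemma}
\begin{proof}
Take $j$ and $\sigma$ from Theorem~\ref{th:actual} with $x=M$. Then $\overline H=H_{\alpha^+}^{\overline M}$. So $\sigma$ is defined on every subset of $V_\alpha$ in $\overline M$, and $\sigma(V_\alpha)=V_\kappa$.

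Form the ultrapower of $\overline M$ by the extender derived from $\sigma$. Its elements are classes $[h,u]$, where $h\in\overline M$ is a function on $V_\alpha$ and $u\in V_\kappa$. We put $[h,u]\mathrel{E}[h',u']$ when
\[
\la u,u'\ra\in\sigma(\{\la v,v'\ra\in V_\alpha\times V_\alpha\mid h(v)\in h'(v')\}),
\]
and define equality in the same way. Since $\overline M\models\ZFC^-$, the \L o\'s theorem holds, and the map given by constant functions is elementary.

Suppose that $[h_{n+1},u_{n+1}]\mathrel{E}[h_n,u_n]$ for all $n<\omega$. Since $\overline M$ is closed under $\omega$-sequences, the sequence of sets
\[
X_n=\{v\in{}^\omega V_\alpha\mid h_{n+1}(v(n+1))\in h_n(v(n))\}
\]
belongs to $\overline H$. The sequence $\la u_n\mid n<\omega\ra$ lies in $\bigcap_n\sigma(X_n)=\sigma(\bigcap_nX_n)$. Thus $\bigcap_nX_n$ is nonempty, which contradicts foundation. So the ultrapower is well-founded. Let $N$ be its transitive collapse and $i:\overline M\to N$ the resulting embedding.

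The elements of $i(V_\alpha)$ are the $[h,u]$ with $h:V_\alpha\to V_\alpha$. The map $[h,u]\mapsto\sigma(h)(u)$ is an isomorphism of these onto $V_\kappa$, as we may take $h$ to be the identity. It follows that $i(V_\alpha)=V_\kappa$, that $i(\alpha)=\kappa$, and that $i$ is the identity on $\alpha$.
\end{proof}

\subsection{Eliminating the forcing $\q(\cS)$}
We now come to the central step. We will meet the antichains of a $\q(\cS)$-solution one at a time, using conditions that are too widely spread to belong to the target model $N$. Any single antichain sees only a small part of such a condition, and that part does belong to $N$. A similar observation underlies Woodin's surgery technique (see~\cite{cummings,cg}).

\begin{theorem}\label{th:eliminate}
Suppose that $M\in V_\kappa$ is a transitive model of $\ZFC^-$ and that $i:M\to N$ is an elementary embedding in $V$ with critical point $\alpha$, where $N$ is transitive, $i(\alpha)=\kappa$, and $V_\kappa\subseteq N$. Suppose that the following hold in $M$.
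\begin{enumerate}
\item The cardinal $\alpha$ is inaccessible, and $\cS=\la I,\cT\ra$ is a binary $\alpha$-system with $|\cT|=\lambda>\alpha$.
\item Every subset of $\cT$ of size less than $\lambda$ has a solution.
\item The poset $\q=\q(\cS)$ is a set, and $\cS$ has a $\q$-solution whose antichains have size at most $\alpha$.
\end{enumerate}
Then $\cS$ has a solution in $V$.
\end{theorem}
\begin{proof}
In $M$, enumerate $\cT$ in order type $\lambda$, and let $A_\xi$ be the antichain attached to the $\xi$-th constraint by the $\q$-solution. Still in $M$, choose nonempty complete sets $b_\xi$ of size at most $\alpha$ such that $\supp(p)\subseteq b_\xi$ for all $p\in A_\xi$, and let
\[
X_\xi=\bigcup_{\eta<\xi}b_\eta\qquad(\xi<\lambda).
\]
Since $|X_\xi|\leq|\xi|\cdot\alpha<\lambda$ in $M$, there is a solution $f_\xi\in M$ of $X_\xi\cap\cT$.

Now $i(\cS)$ is a $\kappa$-system in $V$, although we do not know that it is consistent there. Let $\q^*$ be the poset $\q(i(\cS))$ as computed in $V$. Because $V_\kappa\subseteq N$ and $\kappa$ is a cardinal, being a condition is absolute between $N$ and $V$. Thus $i(\q)=\q^*\cap N$, with the induced order. We claim that
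\[
r\restrict i(b)\in i(\q)\tag{$\dagger$}
\]
whenever $r\in\q^*$ and $b\in M$ is a nonempty complete set of size at most $\alpha$ in $M$.

To see this, fix a surjection $h:\alpha\to b$ in $M$. Then $k=i(h)\in N$ maps $\kappa$ onto the complete set $i(b)$. Since $\kappa$ is regular in $V$, there is $\gamma<\kappa$ with $\supp(r)\cap i(b)\subseteq k\image\gamma$. The partial functions $c^r\circ(k\restrict\gamma)$ and $C^r\circ(k\restrict\gamma)$ are elements of $V_\kappa$, as is $z^r$. So all three belong to $N$, which can recover $r\restrict i(b)$ from them and $k$. This proves $(\dagger)$.

Working in $V$, we construct a descending sequence $\la r_\xi\mid\xi<\lambda\ra$ in $\q^*$ and conditions $p_\xi\in i(A_\xi)$ such that
\[
\supp(r_\xi)\subseteq i(X_\xi)\quad\text{and}\quad r_{\xi+1}\leq p_\xi.
\]
Let $r_0$ be any condition with empty support.

Suppose that $r_\xi$ is given. By $(\dagger)$, $r_\xi\restrict i(b_\xi)\in i(\q)$. Since $i(A_\xi)$ is a maximal antichain of $i(\q)$, there are $p_\xi\in i(A_\xi)$ and $q\in i(\q)$ below both $p_\xi$ and $r_\xi\restrict i(b_\xi)$. These two conditions have supports contained in $i(b_\xi)$, so after replacing $q$ by $q\restrict i(b_\xi)$ we may assume the same of $q$. Lemma~\ref{le:amalg}, applied in $V$ to $\q^*$, gives $r_{\xi+1}\leq r_\xi,q$ with support contained in $i(X_\xi)\cup i(b_\xi)=i(X_{\xi+1})$.

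Suppose that $\xi<\lambda$ is a limit. Then $\xi<\kappa$, because $M\in V_\kappa$. All constraints in the supports of the $r_\eta$, for $\eta<\xi$, belong to $i(X_\xi\cap\cT)$, and $i(f_\xi)$ is a solution of this set. So Lemma~\ref{le:bound}, again applied in $V$ to $\q^*$, gives a lower bound $r_\xi$ with support contained in $i(X_\xi)$. This completes the construction.

If $\eta<\xi<\lambda$, then $r_{\xi+1}\restrict i(b_\eta\cup b_\xi)$ is below both $p_\eta$ and $p_\xi$, and it belongs to $i(\q)$ by $(\dagger)$. So the $p_\xi$ are pairwise compatible in $i(\q)$, and $\cS$ has a solution by Lemma~\ref{le:transfer}.
\end{proof}

\noindent The argument makes no distinction between regular cardinals, singular cardinals, and successors of singular cardinals.

\subsection{Main Theorem}
\begin{theorem}\label{th:main}
If $\kappa$ is measurable and cc-indestructibly remarkable, and $2^\kappa=\kappa^+$, then $\kappa$ is strongly compact.
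\end{theorem}
\begin{proof}
Fix a normal measure $U$ on $\kappa$. By Proposition~\ref{prop:compact}, it suffices to show that every consistent binary $\kappa$-system $\cS=\la I,\cT\ra$ has a solution. We argue by induction on $\lambda=|\cT|$.

The case $\lambda<\kappa$ is the definition of consistency. If $\lambda=\kappa$, enumerate $\cT$ in order type $\kappa$, and let $f_\xi$ solve the first $\xi$ constraints. Let $f(a)$ be the value taken by $f_\xi(a)$ for $U$-almost all $\xi$. By $\kappa$-completeness, each $f\restrict d_T$ equals $f_\xi\restrict d_T$ for almost all $\xi$, so $f$ is a solution.

Suppose that $\lambda>\kappa$. We first show that $\p$ forces that $\cS$ has a solution. By Theorem~\ref{th:generic}, $\cS$ has a $\q(\cS)$-solution, and its antichains have size at most $\kappa$ by Proposition~\ref{prop:forcing}. Choose a regular $\chi>2^\kappa$ such that $M=H_\chi$ contains $\cS$, $\q(\cS)$, and this $\q(\cS)$-solution. By the inductive hypothesis, $M$ satisfies that every set of fewer than $\lambda$ constraints has a solution.

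Let $G\subseteq\p$ be any $V$-generic filter, and take $j$ and $i:\overline M\to N$ as in Lemma~\ref{le:extender}. We may assume that $\cS\in\ran(j)$, by using $x=\la M,\cS\ra$ in the proof of that lemma. By the elementarity of $j$, the hypotheses of Theorem~\ref{th:eliminate} hold for $\overline M$, $\overline{\cS}$, and $i$. So $\overline{\cS}$ has a solution $f:\overline I\to2$ in $V$. Then $f\in H_{\overline\theta}$, and $j(f)\in V[G]$ is a solution of $\cS$. Since $G$ was arbitrary, $\cS$ has a $\p$-solution.

It remains to eliminate $\p$, which we do by the usual diagonalization (see~\cite[Section~8]{cummings}). Let $i_U:V\to N_U$ be the ultrapower by $U$. The model $N_U$ is closed under $\kappa$-sequences and satisfies that $i_U(\p)$ is ${<}i_U(\kappa)$-closed. So in $V$, every descending sequence in $i_U(\p)$ of length less than $\kappa^+$ has a lower bound. Since $2^\kappa=\kappa^+$, we can list the maximal antichains of $\p$ as $\la B_\xi\mid\xi<\kappa^+\ra$. Build a descending sequence in $i_U(\p)$ whose $\xi$-th term extends a member of $i_U(B_\xi)$. These members are pairwise compatible, and so $\cS$ has a solution in $V$ by Lemma~\ref{le:transfer}.
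\end{proof}

\section{Applications}\label{sec:app}
We begin with the consistency strength of an indestructible strong cardinal. Here no assumption on cardinal arithmetic is needed.

\begin{theorem}\label{th:strong}
Suppose that $\kappa$ is strong after every $\ltkappa$-directed closed $\kappa^+$-preserving forcing. Then $\kappa$ is strongly compact after forcing with $\Add(\kappa^+,1)$, and if $2^\kappa=\kappa^+$, then it is strongly compact in $V$. The same holds if $\kappa$ is merely measurable in $V$ and remarkable after every such forcing.
\end{theorem}
\begin{proof}
Strong cardinals are measurable and remarkable, so it suffices to treat the second hypothesis. The assertion about $V$ follows directly from Theorem~\ref{th:main}. The poset $\Add(\kappa^+,1)$ forces $2^\kappa=\kappa^+$. It adds no $\kappa$-sequences, and so it keeps $\kappa$ measurable. If $\dot\q$ names a $\ltkappa$-directed closed $\kappa^+$-cc poset, then $\Add(\kappa^+,1)*\dot\q$ is $\ltkappa$-directed closed and preserves $\kappa^+$. So $\kappa$ is cc-indestructibly remarkable in the extension, and Theorem~\ref{th:main} applies there.
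\end{proof}

\noindent Together with Laver's theorem, this gives the two implications displayed in the introduction.

The remaining applications concern the question of Cheng and Gitman. They use neither measurability nor cardinal arithmetic. Recall that a sequence $\vec D=\la D_\beta\mid\beta<\lambda\text{ limit}\ra$ is \emph{coherent} if each $D_\beta$ is club in $\beta$ and $D_\gamma=D_\beta\cap\gamma$ whenever $\gamma<\beta$ is a limit point of $D_\beta$. A \emph{thread} is a club $E\subseteq\lambda$ with $E\cap\gamma=D_\gamma$ at each of its limit points $\gamma<\lambda$. The principle $\square(\lambda)$ says that some coherent sequence has no thread.

\begin{theorem}\label{th:square}
If $\kappa$ is cc-indestructibly remarkable, then $\square(\lambda)$ fails for every regular $\lambda\geq\kappa$.
\end{theorem}
\begin{proof}
Let $\vec D$ be a coherent sequence on $\lambda$. Let $\cH=\la H_\chi,\in,\kappa,\la\lambda,\vec D\ra\ra$ for a large regular $\chi$. Let $G\subseteq\q(\cS_\cH)$ be $V$-generic, and take $j$ and $\sigma$ from Theorem~\ref{th:actual}. Write $\la\overline D_\xi\ra$ for the preimage of $\vec D$ under $j$, which is also its preimage under $\sigma$.

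Since $\overline H$ is closed under $\omega$-sequences, $\overline\lambda$ has uncountable cofinality and $\sigma$ is continuous at ordinals of countable cofinality. Let $\beta=\sup\sigma\image\overline\lambda<\lambda$. It follows that
\[
Y=\{\xi<\overline\lambda\mid\sigma(\xi)\text{ is a limit point of }D_\beta\}
\]
is unbounded in $\overline\lambda$. For $\xi<\eta$ in $Y$, coherence and elementarity give $\overline D_\xi=\overline D_\eta\cap\xi$. So $\bigcup_{\xi\in Y}\overline D_\xi$ is a thread, and it belongs to $H_{\overline\theta}$. Applying $j$, we see that $\vec D$ has a thread in $V[G]$.

Now take mutually generic $G_0$ and $G_1$, with threads $E_0\in V[G_0]$ and $E_1\in V[G_1]$. The product forcing is $\ltkappa$-closed, so $\lambda$ has uncountable cofinality in $V[G_0\times G_1]$. Thus $E_0$ and $E_1$ have unboundedly many common limit points, and they are equal. By mutual genericity, $E_0\in V$.
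\end{proof}

\noindent By~\cite{jsss}, the failure of both $\square(\kappa)$ and $\square_\kappa$ at a countably closed $\kappa\geq\aleph_3$ yields an inner model with proper classes of strong and of Woodin cardinals. Since $\square_\kappa$ implies $\square(\kappa^+)$, no set forcing over $L$ can make a cardinal cc-indestructibly remarkable.

For the usual kind of preparation, we can give the exact hypothesis. A poset has a \emph{closure point} at $\delta$ if it factors as a nontrivial poset of size at most $\delta$ followed by a $\leq\delta$-strategically closed one. Hamkins~\cite{hamkins} showed that an extension $W\subseteq W'$ by such a poset has the following two properties.
\begin{itemize}
\item (Cover) Every subset of $W$ of size at most $\delta$ in $W'$ is contained in a set in $W$ that has size at most $\delta$ there.
\item (Approximation) If $A\subseteq W$ is in $W'$, and $A\cap s\in W$ for every $s\in W$ of size at most $\delta$ in $W$, then $A\in W$.
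\end{itemize}
The next proof follows that of Apter and Hamkins~\cite{ah}, with Theorem~\ref{th:actual} taking the place of their collapse of cardinals to $\kappa$.

\begin{theorem}\label{th:gap}
A cardinal $\kappa$ can be made cc-indestructibly remarkable by set forcing with a closure point below $\kappa$ if and only if it is supercompact.
\end{theorem}
\begin{proof}
The Laver preparation gives one direction. For the other, suppose that $V$ is an extension of $W$ by forcing with a closure point at $\delta<\kappa$, and that $\kappa$ is cc-indestructibly remarkable in $V$. Fix $\lambda\geq\kappa$ and let $D=P_\kappa(\lambda)^W$. Let $\cH=\la H_\chi,\in,\kappa,\la\delta,\lambda,D\ra\ra$ for a large regular $\chi$. Let $G\subseteq\q(\cS_\cH)$ be $V$-generic, and take $j$ and $\sigma$ from Theorem~\ref{th:actual}. Since $\delta\in\ran(j)$, we have $\delta<\alpha$.

We claim that $y=\sigma\image\overline\lambda$ belongs to $D$. Let $s\in W$ have size at most $\delta$ in $W$. The set $t=\{\xi<\overline\lambda\mid\sigma(\xi)\in s\}$ belongs to $\overline H$ and has size at most $\delta$ there. By the cover property and elementarity, $t\subseteq t'$ for some $t'\in\overline D$ of size at most $\delta$. Then $\sigma(t')=\sigma\image t'\subseteq y$ and $\sigma(t')\in D\subseteq W$. So $y\cap s=\sigma(t')\cap s\in W$. By the approximation property, $y\in W$. Since $y$ has order type less than $\kappa$, the claim follows.

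Therefore
\[
\overline U=\{A\in\overline H\mid A\subseteq\overline D\text{ and }y\in\sigma(A)\}
\]
is a fine ultrafilter on $P(\overline D)\cap\overline H$, which is $\alpha$-complete and normal for sequences in $\overline H$. It belongs to $H_{\overline\theta}$. So $U=j(\overline U)\in V[G]$ is a fine ultrafilter on $P(D)^V$, which is $\kappa$-complete and normal for sequences in $V$.

Let $s\in W$ have size at most $\delta$ in $W$. Then $U\cap s\in V$ by closure. By $\kappa$-completeness, there is $x\in D$ with $U\cap s=\{A\in s\mid x\in A\subseteq D\}$, and this set is in $W$. The extension $W\subseteq V[G]$ also has a closure point at $\delta$, so $U\cap W\in W$ by approximation. Thus $W$ has a normal fine measure on $P_\kappa(\lambda)$.
\end{proof}

\section{Questions}\label{sec:questions}
The most important problem left open by Theorem~\ref{th:strong} is whether its lower bound can be raised to meet the upper bound.

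\begin{question}
Is a Laver indestructible strong cardinal equiconsistent with a supercompact cardinal?
\end{question}

Apart from the base of the induction, measurability and $2^\kappa=\kappa^+$ were used in Theorem~\ref{th:main} only to eliminate the single poset $\p$. We do not know whether either can be dropped.

\begin{question}
Must a Laver indestructible strong cardinal $\kappa$ be strongly compact when $2^\kappa>\kappa^+$?
\end{question}

\begin{question}
If $\kappa$ is remarkable after every $\ltkappa$-directed closed forcing, must some such forcing make it measurable?
\end{question}

\noindent By Theorem~\ref{th:strong}, a positive answer to the last question would show that a Laver indestructible remarkable cardinal alone has the consistency strength of at least a strongly compact cardinal.

\end{document}
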